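\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\M}{\mathbb M}
\newcommand{\B}{\mathbb B}
\newcommand{\cD}{\mathcal D}
\newcommand{\tD}{\widetilde{\mathcal D}}
\newcommand{\cG}{\mathcal G}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\title{The Obata theorem for the fractional CR Yamabe equation on Sasakian manifolds of large dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the fractional CR Yamabe equation on compact Sasakian manifolds whose horizontal Ricci curvature is at least that of the sphere. For each order $2\gamma\in(0,2)$, and in all but finitely many dimensions, a nonconstant positive solution exists only on the sphere. As a consequence, the sharp fractional Sobolev inequality of Frank and Lieb holds on these manifolds.
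\end{abstract}

\tableofcontents

\section{Introduction}

Obata's eigenvalue theorem \cite{O1} has a nonlinear companion \cite{O2}: except on the sphere, a compact Einstein metric is, up to scaling, the only metric of constant scalar curvature in its conformal class. In CR geometry, the solutions of the Yamabe equation on the sphere were classified by Jerison-Lee \cite{JL}. Wang \cite{W1,W2} extended their argument to Einstein pseudohermitian manifolds and to Sasakian manifolds with a Ricci lower bound, and Ma-Ou-Wu \cite{MOW} treated subcritical exponents. For entire solutions on the Heisenberg group, see Li \cite{Li} and the references there.

For the fractional operators of \cite{BFM,FGMT,HPT}, the corresponding results known to us concern only the sphere and the Heisenberg group. There, Frank-Lieb \cite{FL} found the sharp Sobolev inequalities and their extremals, Prajapat-Varghese \cite{PV} state a classification of positive solutions by moving planes, and Liu-R\u adulescu-Sun-Zhang \cite{LRSZ} proved local rigidity. These arguments use the automorphisms or the reflections of the model, which a general Sasakian manifold does not have.

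\medskip

Here we obtain uniqueness and the sharp inequality from a Ricci bound alone. Let $\M$ be a compact connected Sasakian manifold of dimension $2n+1$, with Reeb field $\xi$, sub-Laplacian $L$, Laplacian $\Delta=L+\xi^2$ and normalized volume $\mu$. We assume that the horizontal Ricci curvature satisfies
\begin{equation}\label{hyp}
\mathrm{Ric}_{\mathcal H}\ge 2n+2 .
\end{equation}
Equivalently, the Riemannian Ricci curvature is at least $2n$. Sasaki-Einstein manifolds give equality. For $0<\gamma<1$ put
\[
m=n+1,\qquad a=\frac{m-\gamma}2,\qquad b=\frac{m+\gamma}2,\qquad p=\frac ba .
\]
A joint eigenfunction $Y$ of $\Delta$ and $\xi$ satisfies $\Delta Y=-\nu(\nu+2n)Y$ and $\xi Y=i(j-k)Y$, with $\nu=j+k\ge0$. The real numbers $j,k$ are nonnegative because the Kohn Laplacian is. We set
\[
P_\gamma Y=\frac{\Gamma(a)^2}{\Gamma(b)^2}\,\frac{\Gamma(b+j)\Gamma(b+k)}{\Gamma(a+j)\Gamma(a+k)}\,Y .
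\]
On the sphere this is the intertwining operator of \cite{BFM}, normalized by $P_\gamma1=1$. In general it is the scattering operator of a natural K\"ahler filling of $\M$ (Lemma \ref{ext}). The equation
\begin{equation}\label{eq}
P_\gamma u=u^p,\qquad u>0,
\end{equation}
says that $u^{1/a}$ times the contact form has constant fractional curvature.

\begin{theorem}\label{main}
For every $\gamma\in(0,1)$ there is $n_0=n_0(\gamma)$ with the following property. If $n\ge n_0$ and $\M$ satisfies \eqref{hyp}, then every real $u\in C^\infty(\M)$ satisfies
\begin{equation}\label{sob}
\Big(\int_\M|u|^{p+1}d\mu\Big)^{2/(p+1)}\le\int_\M uP_\gamma u\,d\mu .
\end{equation}
Moreover, if \eqref{eq} has a smooth solution $u\not\equiv1$, then $\M$ is the standard Sasakian sphere and
\[
u(\zeta)=\Big(\frac{1-|\zeta_0|^2}{|1-\zeta\cdot\bar\zeta_0|^2}\Big)^a\qquad\text{for some }\zeta_0\in\mathbb C^m,\ |\zeta_0|<1 .
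\]
\end{theorem}

Constants give equality in \eqref{sob}. The threshold $n_0$ does not depend on $\M$. We have not computed it, and we prove nothing for $n<n_0$ or $\gamma>1$. For the sphere itself we claim no priority over \cite{PV}, whose results we do not use.

The starting point is an idea of Baudoin-Kim \cite{BK}. In their Lichnerowicz estimate, the mixed term of the Bochner formula is integrated by parts \emph{before} the squares are completed, since a pointwise bound loses the sharp constant. We apply this idea in the filling, where \eqref{eq} becomes a local problem and a similar mixed term appears. Other ingredients also have predecessors. The comparison with a radial solution follows Kr\"oger \cite{Kr}, and the Obata argument for a nonlinear boundary condition goes back to Escobar \cite{E}. Lemma \ref{JL} is modelled on the identity of \cite{JL}. Lemma \ref{cubic} is related to Munteanu's integral gradient estimate \cite{Mu}.

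\medskip

Section 2 introduces the filling and the Bochner formulas. Section 3 proves a pointwise divergence estimate. Section 4 integrates it and proves Theorem \ref{main}.

\section{The Bochner formulas on the filling of a Sasakian manifold}

The metric cone $(0,\infty)\times\M$, with radial variable $r$, is K\"ahler with potential $r^2$. The field $\mathcal E=\frac12(r\partial_r-i\xi)$ is holomorphic. The Ricci tensor $R$ of the cone annihilates $\mathcal E$, and $R\ge0$ by \eqref{hyp}. On $\B=\{0<r<1\}$ put
\[
s=r^2,\qquad\rho=1-s,\qquad\phi=1/\rho,\qquad\psi=\log\phi,\qquad N=\partial\psi ,
\]
and use the K\"ahler metric $\psi_{i\bar j}$. Its volume form is $\phi^{m+1}$ times that of the cone, and the $(1,0)$-gradient of $\phi$ is $\mathcal E$. In a unitary frame we therefore have
\begin{equation}\label{psi}
\psi_{i\bar j}=\delta_{ij},\quad\psi_{ij}=-\psi_i\psi_j,\quad|N|^2=1-\rho,\quad \mathrm{Ric}=R-(m+1)I,\quad RN=0 .
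\end{equation}
For $(1,0)$-forms we write $\langle v,v'\rangle=v_k\overline{v'_k}$, $v\cdot v'=\re\langle v,v'\rangle$ and $\dv v=\re v_{k,\bar k}$. The operator $\Box=\dv\partial$ equals $\rho(\frac14\Delta_{\rm cone}-\mathcal E\bar{\mathcal E})$. Hence $F=\rho^aU$ solves $\Box F+abF=0$ if and only if
\begin{equation}\label{U}
\rho^\gamma s^{1-m}\partial_s(s^m\rho^{1-\gamma}\partial_sU)=a^2U-\frac1{4s}(L+\rho\,\xi^2)U .
\end{equation}
The radial solution regular at $r=0$ is $F_0(\psi)$, where
\[
F_0(t)={}_2F_1(a,b;m;1-e^t).
\]
This is a decreasing diffeomorphism from $\mathbb R$ onto $(0,\infty)$. For large $t$,
\begin{equation}\label{F0}
F_0(t)=c_1e^{-at}\Phi_1(e^{-t})+c_2e^{-bt}\Phi_2(e^{-t}),
\end{equation}
with $\Phi_i$ analytic, $\Phi_i(0)=1$ and $c_2<0<c_1$.

\begin{lemma}\label{ext}
For each positive $u\in C^\infty(\M)$ there is a positive solution of $\Box F+abF=0$ on $\B$ with the following properties.
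\begin{itemize}
\item[(i)] $F=c_1\rho^aF_1+c_2\rho^bF_2$, where $F_1,F_2$ are smooth up to $\rho=0$, with boundary values $u$ and $P_\gamma u$.
\item[(ii)] As $r\to0$, $F\to\int u\,d\mu$ and $|\nabla F|+r|\nabla^2F|$ is bounded. Either $|\nabla F|\to0$, or $\M$ is the standard sphere and $F$ is smooth at the origin of $\mathbb C^m$.
\end{itemize}
\end{lemma}

\begin{proof}
Expand $u=\sum u_YY$ and put $F=c_1\rho^aU$, where
\[
U=\sum u_YU_Y(s)Y,\qquad U_Y=r^\nu\frac{{}_2F_1(a+j,a+k;m+\nu;s)}{{}_2F_1(a+j,a+k;m+\nu;1)}\in[0,r^\nu].
\]
Then $U$ solves \eqref{U}, and all its derivatives along $\M$ are continuous up to $\rho=0$. It is positive at both ends, hence everywhere by the maximum principle. Repeated integration of \eqref{U} in $s$ gives a full differentiable expansion in the powers $\rho^i$ and $\rho^{i+\gamma}$, $i\ge0$. Gauss's connection formula identifies the coefficient of $\rho^\gamma$. This proves (i).

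By the Lichnerowicz-Obata theorem, the least positive value $\nu_1$ of $\nu$ is at least $1$, with equality only for the unit sphere. In that case the cone is $\mathbb C^m\setminus\{0\}$ and the singularity of $F$ is removable. In general $U$ differs from its limit at $r=0$ by $O(r^{\min(\nu_1,2)})$. Elliptic estimates on dyadic annuli give (ii).
\end{proof}

From now on $m$ is large. In Sections 2 and 3, the positive constants $c,C$ and those in $O(\cdot)$ depend only on $\gamma$, and $o(1)$ tends to zero uniformly as $m\to\infty$. We write $f_\pm=\max(\pm f,0)$. Define the following functions of $t$:
\begin{gather*}
\tau=e^t,\quad x=1-\frac1\tau,\quad\theta=-\frac{F_0''}{F_0'},\quad\sigma=a-\theta,\quad\tilde t=-\frac1a\log F_0,\quad\lambda=\frac{d\tilde t}{dt},\\
y=(F_0')^2,\qquad\beta_1=\int_t^\infty y,\qquad\beta_2=\int_t^\infty e^{t-t'}y(t')\,dt',\\
\delta_1=y-2\theta\beta_1,\qquad\delta_2=y-(2\theta+1)\beta_2,\qquad\delta=\tfrac12(\delta_1+\delta_2).
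\end{gather*}

\begin{lemma}\label{ode}
For $t\ge-3$ the following hold.
\begin{itemize}
\item[(i)] $0<c\sigma\le\theta'\le\sigma$, \ $\theta=\dfrac a{1+\tau^{-1/2}}+O(1)$, \ $\theta'=\dfrac{\sigma\theta}m+O(1)$, \ $\dfrac1\tau\le\dfrac{C\sigma}m$.
\item[(ii)] $\lambda=b/(m-x\theta)\in[c,1)$, \ $a\lambda=\theta+O(\sigma/m)$, \ $\tilde t=t+O(1)$.
\item[(iii)] If $0<\gamma'<\gamma$ and $\tau\ge m^2$, then $\sigma\le C_{\gamma'}(m^2/\tau)^{\gamma'}$.
\item[(iv)] If $\tau\ge m^{3/2}$, then $2\theta'-\sigma+\frac14(1-\gamma)^2\ge c_0:=\frac18\min(\gamma,1-\gamma)^2$.
\item[(v)] $\beta_i=\frac y{2\theta}(1+O(\frac1m))$, \ $0\le\delta_i\le C\beta_i\sigma/m$, \ $\delta_i\ge\beta_i(\sigma-C)/m$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $-F_0'=\frac{ab}m\tau^{-a}\,{}_2F_1(a+1,a;m+1;x)$, so $\sigma>0$ by Euler's integral. The equation $xF_0''+mF_0'+abF_0=0$ gives
\begin{equation}\label{ric}
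x\theta'=\sigma(\sigma+\gamma)-\frac{\theta(\theta+1)}\tau,\qquad x\theta''=\sigma(\sigma+\gamma)-\mathfrak b\,\theta',
\end{equation}
where $\mathfrak b=2\sigma+\gamma+1+(2\theta+1)/\tau$. We use the following comparison principle. If $xY'=-k_1Y+k_2$ with $k_1(0)>0$ and $k_2>0$, then $Y>0$. Indeed $Y(0)>0$, and $xY'\le0$ at a first zero on either side of $0$.

Applied successively to $\theta$, $\theta'$ and $\sigma-\theta'$, this shows that all three are positive. The first equation in \eqref{ric} then gives $\sigma=\theta\tau^{-1/2}+O(1)$, the formula for $\theta$, and $1/\tau\le C\sigma/m$. Thus $\mathfrak b$ is comparable to $1+\sigma$, and $\mathfrak b\theta/m=\sigma+O(1)$. The function $Y=\theta'-\sigma\theta/m$ satisfies $xY'=-\mathfrak bY+O(\sigma)$. The principle applied to $C\pm Y$ and to $\theta'-c\sigma$ completes (i).

For (ii), the equation for $F_0$ gives the value of $\lambda$ and
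\[
a\lambda-\theta=\frac{x\theta'+\theta/\tau}{m-x\theta}.
\]
Also $\int(1-\lambda)\le\frac Cm\int\sigma\le\frac Cm\int\theta'\le C$.

For $\tau\ge m^2$, (i) gives $\sigma\le C(m^2/\tau)^c$. The function $Y=\theta'/\sigma\in(0,1)$ satisfies $xY'=(1-Y)(\gamma-Y)+O(\sigma)$. Hence $Y\ge\gamma'$ after a bounded time, which proves (iii).

For (iv), let $k=\frac14(1-\gamma)^2-c_0$, $Y=2\theta'-\sigma+k$ and $\epsilon=(2\theta+\frac32)/\tau$. Then
\[
xY'=-(\mathfrak b-\tfrac x2)Y+\sigma(2k+\gamma-\tfrac12-\epsilon)+k(\gamma+\tfrac12+\epsilon),
\]
where $k\ge c_0$ and $2k+\gamma-\frac12\ge2c_0$. So $Y'\ge c\sigma(1+|Y|)$ whenever $\tau\ge m^{5/4}$ and $Y\le0$. We have $Y\ge-m$, and $\sigma\ge cm^{1/4}$ for $\tau\le m^{3/2}$. Therefore $Y$ becomes positive before $\tau=m^{3/2}$ and stays positive.

Finally, differentiation shows that
\[
\delta_1=\int_t^\infty2\theta'\beta_1,\qquad\delta_2=\int_t^\infty2e^{t-t'}(\theta'\beta_2)(t')\,dt' .
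\]
For $t'\ge t$ we have $y(t')\le y(t)e^{-2\theta(t)(t'-t)}$, which gives the first two claims of (v). Then $2\theta'\beta_i=y(\sigma+O(1))/m$, and $\sigma(t')\ge\sigma(t)(1-t'+t)$ gives the third.
\end{proof}

Fix $F$ as in Lemma \ref{ext} and \emph{define the function $t$ on $\B$ by $F=F_0(t)$}. All the functions above become functions on $\B$. Put
\begin{gather*}
T=\partial t,\qquad\eta=N-T,\qquad\ell=T\cdot N,\qquad q=|T|^2-x,\\
D_{ij}=t_{ij}+t_it_j,\qquad E_{i\bar j}=t_{i\bar j}-\delta_{ij},\qquad e=\tr E .
\end{gather*}
The quantities $q,D,E$ vanish when $u=1$. The tensors act on forms by $(Dv)_k=D_{kj}\overline{v_j}$ and $(Ev)_k=E_{k\bar j}v_j$. Both actions are symmetric for the real inner product. With
\[
2H=DT+ET,\qquad2G=DT-ET,
\]
the equation for $F$ and the definition of $q$ give
\begin{equation}\label{basic}
e=\theta q,\qquad\partial q=2H-qT .
\end{equation}

\begin{lemma}[Bochner formulas]\label{boch}
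For every $(1,0)$-form $v$,
\begin{align*}
\dv(Dv)&=(\partial e+ET+eT+RT)\cdot v+\re D_{kj}\overline{v_{j,k}},\\
\dv(Ev)&=\partial e\cdot v+\re E_{k\bar j}v_{j,\bar k}.
\end{align*}
\end{lemma}

\begin{proof}
Use \eqref{psi} and the K\"ahler identities $t_{k\bar jj}=(\Box t)_k$ and $t_{kj\bar j}=(\Box t)_k+\mathrm{Ric}_{k\bar j}t_j$.
\end{proof}

These formulas hold for any real function in place of $t$. We also apply them to $\tilde t=-\frac1a\log F$, marking the corresponding objects with a tilde. Thus $\tilde T=\lambda T$ and $\tilde\eta=N-\tilde T$. We set
\[
\tilde q=|\tilde T|^2-1,\qquad X=a\tilde q,\qquad\omega=|\tilde\eta|^2+\rho .
\]
Then $\tr\tilde E=X$, $\partial\tilde q=2\tilde H-\tilde q\tilde T$, and
\begin{equation}\label{angles}
N\cdot\tilde T=1-\tfrac12(\omega-\tilde q),\qquad\tilde\eta\cdot\tilde T=-\tfrac12(\omega+\tilde q).
\end{equation}
Taking $v=\tilde T$ in Lemma \ref{boch} gives
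\begin{align}
2\dv\tilde H&=R\tilde T\cdot\tilde T+|\tilde D|^2+|\tilde E|^2-a\tilde q^2+4a\tilde H\cdot\tilde T-2\tilde G\cdot\tilde T,\label{BH}\\
2\dv\tilde G&=R\tilde T\cdot\tilde T+|\tilde D|^2-|\tilde E|^2+a\tilde q^2-2\tilde G\cdot\tilde T .\label{BG}
\end{align}

\section{Divergence estimate}

This section is devoted to the following result, which does not yet use \eqref{eq}.

\begin{theorem}\label{div}
If $m\ge m_0(\gamma)$, the $C^1$ form $W$ defined in \eqref{W} satisfies $\dv W\ge0$ on $\B$, with strict inequality wherever $q\ne0$.
\end{theorem}

Let us first see what a pointwise treatment of the mixed term $\tilde G\cdot\tilde T$ in \eqref{BH} gives. By Lemma \ref{ext}, $\tilde q\to0$ as $\rho\to0$, and a positive supremum of $\tilde q$ is attained at a smooth point. At such a point \eqref{BH} yields
\[
0\ge\Box\tilde q\ge|\tilde D|^2+|\tilde E|^2-\gamma\tilde q-2\tilde G\cdot\tilde T\ge\frac{a^2\tilde q^2}{2m}-\gamma\tilde q-(1+\tilde q)^2 .
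\]
Hence
\begin{equation}\label{rough}
\tilde q\le Cm^{-1/2}.
\end{equation}
In particular $T$ and $q$ are bounded for $t\ge-3$, but we only get $X\le C\sqrt m$. To do better, we use \eqref{BG} to integrate the mixed term by parts.

Introduce the weights and weighted divergences
\[
w=\frac{\phi\tau y}m,\quad\tilde w=m\phi F^{2-1/a},\qquad\cD v=\frac{\dv(wv)}w,\quad\tD v=\frac{\dv(\tilde wv)}{\tilde w}.
\]
By Lemma \ref{ode}(ii), $c\le w/\tilde w\le C$ for $t\ge-3$. Let $\kappa_0=1/(2a-1)$ and $\tilde V=2\tilde H-2\kappa_0\tilde G$. Since $\partial\log\tilde w=\tilde\eta+(2-2a)\tilde T$, the mixed term cancels in $\tD\tilde V$:
\begin{equation}\label{key}
\tD\tilde V\ge(1-\kappa_0)|\tilde D|^2+(1+\kappa_0)(|\tilde E|^2-a\tilde q^2)+4\tilde H\cdot\tilde T+\tilde V\cdot\tilde\eta .
\end{equation}

\begin{lemma}\label{cubic}
There are constants $g_0,g_1>0$, depending only on $\gamma$, such that
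$V_1=\tilde q_+^2\big[\tilde V-(g_0+g_1X)\tilde q\,\tilde T+\tilde q\,\tilde\eta\big]$
satisfies
\[
\tD V_1\ge c\,\tilde q_+^3-Cm^{-4}|\tilde G|^2\mathbf 1_{\{\tilde q>0\}} .
\]
Moreover, $|\tilde G|\le|G|+q^2$ where $\tilde q>0$ and $t\ge-3$.
\end{lemma}

\begin{proof}
Suppose $\tilde q>0$ and put $\Pi=\partial\tilde q/\tilde q$, so that $2\tilde H=\tilde q(\Pi+\tilde T)$. By \eqref{angles},
\[
\tD\tilde T=2+\gamma-X+O(\tilde q+\omega),\qquad\tD\tilde\eta\ge(a-1)\omega-\tilde q .
\]
Using \eqref{key} and $|\tilde E|^2\ge X^2/m$, we get
\begin{align*}
\frac{\tD V_1}{\tilde q^3}\ge{}&2|\Pi|^2+\Pi\cdot\big[(4-3g_0-4g_1X)\tilde T+4\tilde\eta\big]\\
&+2-\frac X2-(g_0+g_1X)(2+\gamma-X)+(a-1)\omega\\
&+\frac{|\tilde D|^2}{2\tilde q}-\frac{2\kappa_0}{\tilde q}\tilde G\cdot(2\Pi+\tilde\eta)-C(1+X)(\tilde q+\omega).
\end{align*}
After completing the square in $\Pi$, the principal part is
\[
g_0\big(1-\gamma-\tfrac98g_0\big)+\big[g_1(2-\gamma-3g_0)+g_0-\tfrac12\big]X+g_1(1-2g_1)X^2 .
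\]
Its three coefficients are positive if $\frac1{2(2-\gamma)}<g_1<\frac12$ and $g_0$ is small. The errors are $O\big((1+X)^2\tilde q+(1+X)\omega\big)$, and they are absorbed thanks to \eqref{rough}. Keeping a small multiple of $|\Pi|^2$, we obtain
\[
\frac{\tD V_1}{\tilde q^3}\ge c(1+|\Pi|^2)+\frac{|\tilde D|^2}{2\tilde q}-\frac{C|\tilde G|^2}{m^2\tilde q^2}.
\]
Since $\tilde G=\tilde D\tilde T-\tilde H$, we have $|\tilde G|^2\le C|\tilde D|^2+C\tilde q^2(1+|\Pi|^2)$. So the last term is absorbed if $\tilde q\ge C'm^{-2}$. Otherwise it contributes at most $Cm^{-4}|\tilde G|^2$ to $\tD V_1$ in absolute value.

For the last claim, the chain rule gives
\[
2\tilde G=2\lambda^2G-(1-\lambda)(|\tilde T|^2/\lambda-1)\tilde T .
\]
When $\tilde q>0$, both factors in parentheses lie in $[0,q]$.
\end{proof}

We come to the main identity. Put
\[
z=1-\langle T,N\rangle+\frac q2,\qquad A=DN-H,\qquad B=EN-H-\frac q2\eta .
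\]
From \eqref{psi} and \eqref{basic} we find
\begin{gather}
z_0:=\re z=\tfrac12\big(|\eta|^2+\rho+\tau^{-1}\big),\qquad\partial z=-A-zT,\qquad\partial\bar z=-B-\bar zN,\label{z}\\
D\eta=A-G,\qquad E\eta=B+G+\tfrac q2\eta .\label{eta}
\end{gather}
We set
\[
\cG=z_0|D|^2+|A|^2+|B|^2+|G|^2,\qquad\ve=|z|+|q|+\sigma/m .
\]
For $t\ge-3$ we have $\ve\le C$, and each of $|N|^2$, $|T|^2$ and $\ell=1-z_0+q/2$ is $1+O(\ve)$. Finally, let
\[
S=\beta_2D+\beta_1E+\kappa I,\qquad\kappa=(y-\beta_2)q-(\beta_1+\beta_2)e=(\delta-\tfrac12\beta_2)q,
\]
\[
V_0=\frac my\Big[-S(zN-\bar zT)+\frac{\beta_1-\beta_2}2\,q(A-B)+\frac{\beta_1}4q^2zN\Big].
\]

\begin{lemma}\label{JL}
For $t\ge-3$,
\[
\cD V_0\ge c\,\cG+\frac{m\beta_1}y\,q^2\mathcal M-Cq^2\ve^2,\qquad
\mathcal M=\frac\theta2\Big(|z|^2-\frac q2z_0\Big)+z_0\Big(\frac\sigma2-C\Big)_+ .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{boch}, the part of $\dv(Sv)$ in which $v$ is not differentiated is the product of $v$ with
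\[
\beta_2'DT+\beta_2(\partial e+ET+eT+RT)+\beta_1'ET+\beta_1\partial e+\partial\kappa .
\]
This equals $\beta_2RT$, by \eqref{basic} and the relations $\beta_1'=-y$, $\beta_2'=\beta_2-y$, $y'=-2\theta y$. For $v=\phi\tau(zN-\bar zT)$, \eqref{z} gives
\begin{align*}
v_{j,k}/(\phi\tau)&=-\bar zD_{jk}-N_jA_k+T_jB_k,\\
v_{j,\bar k}/(\phi\tau)&=-\bar zE_{j\bar k}-N_j\bar B_k+T_j\bar A_k+\big[zN_j\bar T_k-\bar zT_j\bar N_k+(z-\bar z)\delta_{jk}\big].
\end{align*}
The bracket is anti-Hermitian and does not contribute. Also $-RT\cdot v=\phi\tau z_0\,RT\cdot T\ge0$. Therefore
\begin{align}
-\frac{\dv(Sv)}{\phi\tau}\ge{}&\beta_2(z_0|D|^2+A\cdot DN-B\cdot DT)\notag\\
&+\beta_1(z_0|E|^2+B\cdot EN-A\cdot ET)+\kappa(z_0e+B\cdot N-A\cdot T).\label{s1}
\end{align}

Next, $\phi(A-B)=\phi z\eta-2i\partial(\phi\im z)$, and the last term has zero divergence. Hence $\dv(\phi(A-B))=-\phi(z_0e+B\cdot\eta)$. So the second term of $V_0$ contributes to $\frac ym\cD V_0$ the quantity
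\[
(\beta_1-\beta_2)\Big[H\cdot(A-B)-\frac q2(z_0e+B\cdot\eta)\Big]-\frac{\beta_2}2q(A-B)\cdot T .
\]
When this is added to \eqref{s1}, $H$ disappears and we are left with
\begin{align}
&\beta_2(z_0|D|^2+|A|^2-B\cdot G)+\beta_1(z_0|E|^2+|B|^2+A\cdot G)\notag\\
&\qquad+(\delta-\tfrac12\beta_1)\theta q^2z_0+\delta q(B\cdot N-A\cdot T).\label{s2}
\end{align}
The third term of $V_0$ contributes
\begin{equation}\label{s3}
\beta_1q\,H\cdot zN+\frac{q^2}4\big[\beta_1(mz_0-B\cdot N)-(y+\beta_1)\,T\cdot zN\big],
\end{equation}
where
\[
T\cdot zN=z_0-\big(|z|^2-\tfrac q2z_0\big),\qquad H\cdot zN=z_0\,EN\cdot N+O(\ve|B|+|q|\ve^2).
\]
Let $\hat E=E-\frac q2(I-N\otimes\bar N)$, so that
\[
|\hat E|^2=|E|^2-\theta q^2+q\,EN\cdot N+\tfrac14q^2(m-1+\rho^2).
\]
We add \eqref{s2} and \eqref{s3}, divide by $\beta_1$, and use Lemma \ref{ode}(v). Up to an error $O(\cG/m+|q|\ve\sqrt\cG+q^2\ve^2)$, the result is
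\begin{align}
&z_0(|D|^2+|\hat E|^2)+|A|^2+|B|^2+(A-B)\cdot G\notag\\
&\qquad+q^2\Big[\frac{\delta\theta-\delta_1/4}{\beta_1}z_0+\frac\theta2\Big(|z|^2-\frac q2z_0\Big)\Big].\label{s4}
\end{align}

Only now do we apply the Cauchy-Schwarz inequality. Let $E^\circ$ be the trace-free part of $\hat E$. By \eqref{eta},
\[
E^\circ\eta=B+G+O(|q|\ve)-\tfrac1m(\tr\hat E)\eta .
\]
Since $z_0\ge\frac12|\eta|^2$, it follows that
\begin{align*}
z_0|D|^2&\ge\tfrac15z_0|D|^2+\tfrac25|A-G|^2,\\
z_0|\hat E|^2&\ge\tfrac25|B+G|^2+\big(1-\tfrac Cm\big)\tfrac1mz_0(\tr\hat E)^2-Cq^2\ve^2 .
\end{align*}
The quadratic form
\[
\tfrac25\big(|A-G|^2+|B+G|^2\big)+|A|^2+|B|^2+(A-B)\cdot G
\]
is at least $|A|^2+|B|^2+\frac12|G|^2$. Finally, $\tr\hat E=-q(\sigma+O(1))$. By Lemma \ref{ode}(v), this trace term and the first term of the bracket in \eqref{s4} give $q^2z_0$ a coefficient that is nonnegative and at least
\[
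\frac{\sigma^2+\sigma\theta}m-C\ge\frac\sigma2-C' .
\]
Young's inequality absorbs the errors.
\end{proof}

The error $q^2\ve^2$ will be controlled by a second identity. Put
\[
K=DN+EN,\qquad\mathfrak m=\theta-(\theta-2\theta')\ell,\qquad\mathfrak n=m-2\theta x-\theta q .
\]

\begin{lemma}\label{mass}
Let $k\in\{2,3\}$. Let $h(t)>0$ and $g(t)$ be smooth, with $\alpha=-h'/h$, $g$ and $g'$ bounded by $C$. For $t\ge-3$, the form $V=h|q|^{k-2}q\,(K-gqT)$ satisfies
\[
\cD V\ge h|q|^{k-2}\Big[q^2\mathfrak h+(|H|^2-Cq^2)_+-C\big(\cG+|q|\sqrt\cG+q^2\ve\big)\Big],
\]
where
\[
\mathfrak h=\mathfrak m-g\mathfrak n+g(k-2+\alpha)-g'-\frac{(3-k-\alpha-kg)^2}{4(k-1)} .
\]
\end{lemma}

\begin{proof}
We have $K=2H+A+B+\frac q2\eta$ and $K\cdot T=2H\cdot N$. Lemma \ref{boch} with $v=\phi N$, together with \eqref{basic}, gives
\[
\cD K=2H\cdot N+EN\cdot(N+T)+q\mathfrak m=H\cdot(3N+T)+q\mathfrak m+O(|B|+|q|\ve).
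\]
Also $\cD T=\mathfrak n+\ell+|T|^2$. Now $\cD V$ is $h|q|^{k-2}$ times
\[
(2H-qT)\cdot\big((k-1)K-kgqT\big)-\alpha q(K-gqT)\cdot T-g'q^2|T|^2+q\,\cD K-gq^2\cD T .
\]
The terms containing $H$ are
\[
4(k-1)|H|^2+2H\cdot\big[q(k_1N+k_2T)+(k-1)(A+B)\big],
\]
where $k_1,k_2$ are bounded and $k_1+k_2=3-k-\alpha-kg$. We complete the square and use $|k_1N+k_2T|^2=(k_1+k_2)^2+O(\ve)$.
\end{proof}

We now choose the coefficients. Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Fix $\alpha_1,\alpha_2$ with
\[
\gamma<\alpha_2<\alpha_1<1,\qquad\alpha_2<2\gamma,\qquad(1-\alpha_1)^2\le c_0 .
\]
Put $t_1=\frac32\log m$, $t_2=\frac74\log m$, $J(t)=\int_0^{t-t_1}\chi$, and
\begin{gather*}
h=e^{-\alpha_1J}+m^{-1/2}e^{-\alpha_2J},\qquad g=\tfrac12(1-\gamma)\chi(t-t_1),\\
Z=V_0+\epsilon_0\big[hq(K-gqT)-q_-^2K\big].
\end{gather*}
From $1+\tilde q=\lambda^2(1+q-1/\tau)$ and Lemma \ref{ode} we get
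\begin{align}
&|q|\le C(\sigma+|X|)/m,\quad q_+\le C(\sigma+X_+)/m&&\text{if }t\ge-3,\label{q1}\\
&2\sigma-\theta q=-(1+o(1))X+o(1)&&\text{if }t\ge t_1,\label{q2}\\
&X\le-cm^{1/8}&&\text{if }-3\le t\le t_2+1,\ q\le\tau^{-1/2}.\label{q3}
\end{align}
For \eqref{q2} we used $\sigma\le Cm^{1/4}$. For \eqref{q3} we used $\lambda=(1+\tau^{-1/2})^{-1}+O(1/m)$.

\begin{lemma}\label{Z}
Let $\Sigma=\{t\le t_1+1,\ q\ge\tau^{-1/2}\}$. If $\epsilon_0=\epsilon_0(\gamma)>0$ is small, then for $t\ge-3$
\[
\cD Z\ge c\,\cG+q^4+c\,h\big[q^2(1+X_-)+(|H|^2-Cq^2)_+\big]-CX_+^3-\frac C\tau\mathbf 1_\Sigma .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{ode}, $\theta-2\theta'=\lambda\theta+O(1)\ge cm$. Also
\begin{equation}\label{m}
\mathfrak m=2\theta'+(\theta-2\theta')(z_0-q/2).
\end{equation}
So $\mathfrak m\ge cmq_-$ where $q<0$. We use Lemma \ref{JL}, then Lemma \ref{mass} with $k=2$, and on $\{q<0\}$ also Lemma \ref{mass} with $(k,h,g)=(3,1,0)$. For small $\epsilon_0$, Young's inequality gives
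\[
\cD Z-q^4\ge c\,\cG+\epsilon_0h(|H|^2-Cq^2)_++q^2\mathcal R,
\]
\[
\mathcal R=\frac{m\beta_1}y\mathcal M+\epsilon_0h(\mathfrak h-C\epsilon_0)+c\,\epsilon_0mq_-^2-C\ve^2 .
\]
Here $\mathfrak h$ corresponds to $k=2$, and $c,C$ do not depend on $\epsilon_0$.

\emph{The region $t\ge t_1+1$.} Here $g=\frac12(1-\gamma)$, $\alpha_2\le\alpha\le\alpha_1$ and $\mathfrak n=\gamma+2\sigma-\theta q+o(1)$. By \eqref{m},
\[
\mathfrak h\ge\Big[2\theta'-\sigma+\frac{(1-\gamma)^2-(1-\alpha)^2}4\Big]+\Big(\frac\gamma2-\frac{\theta'}\theta\Big)(2\sigma-\theta q)-o(1).
\]
The first bracket is at least $c$. If $\sigma$ is below a small constant, this follows from $\alpha\ge\alpha_2>\gamma$. Otherwise $\tau\le Cm^2$ by Lemma \ref{ode}(iii), so $\alpha=\alpha_1-o(1)$, and Lemma \ref{ode}(iv) applies. With \eqref{q2} we get $\mathfrak h\ge c(1+X_-)-CX_+$, and hence
\[
\mathfrak h-C\epsilon_0\ge c(1+X_-)-CX_+^3
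\]
for small $\epsilon_0$. We now fix $\epsilon_0$.

Next, $\mathcal M\ge cm|z|^2-Cmq_+^2$. So for large $m$ the terms $|z|^2$ and $q_-^2$ in $\ve^2$ are absorbed. By \eqref{q1}, the remaining errors in $q^2\mathcal R$ are at most
\[
Cq^2(mq_+^2+\sigma^2/m^2)\le Cq^2\sigma^2/m+CX_+^3 .
\]
It remains to see that $\sigma^2/m=o(1)h$. For $\tau\le m^2$ we have $\sigma^2/m\le Cm/\tau$ and $h\ge m^{3/2}/\tau$. For $\tau\ge m^2$, Lemma \ref{ode}(iii) gives
\[
\frac{\sigma^2}m\le\frac Cm\Big(\frac{m^2}\tau\Big)^{\alpha_2},\qquad\text{while}\qquad h\ge m^{-(1+\alpha_2)/2}\Big(\frac{m^2}\tau\Big)^{\alpha_2}.
\]

\emph{The region $-3\le t\le t_1+1$.} Here $c\le h\le2$. Lemma \ref{ode} and \eqref{angles} give
\[
\mathfrak m=\frac\lambda2(a\omega-X)+O(1),\qquad\mathfrak n=-\frac X\lambda+O(1),
\]
\[
\mathcal M\ge\frac{z_0}2(a-\theta\ell-C)\ge-C(1+X_+).
\]
We have $\frac\lambda2-\frac g\lambda\ge c$, because $\lambda=1-o(1)$ on the support of $g$. Thus $\mathcal R\ge cX_--C(1+X_+)$. This proves the lemma where $X\le-C_1$, for a large constant $C_1$. The other points belong to $\Sigma$ by \eqref{q3}. At those points, \eqref{q1} gives $q^2(1+|X|)\le C/\tau+CX_+^3$.
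\end{proof}

Two first order corrections and a cutoff complete the construction.

\begin{proof}[Proof of Theorem \ref{div}]
Let $\varpi=(1+e^{\tilde t})^{-1}(1+m^{-3/2}e^{\tilde t})^{-1}$ and
\[
\chi_1=\chi(2q\sqrt\tau-1)\big(1-\chi(t-t_2)\big),\qquad V_2=\big(1-\chi(t+2)\big)^2\tilde V .
\]
We have $\chi_1=1$ on $\Sigma$. The set $\Sigma$ contains $\{t\le-1\}$, since $q\ge1/\tau-1$. For a large constant $\Lambda$, define
\begin{equation}\label{W}
W=w\,\chi(t+3)^2Z+\tilde w\big(m^{7/2}V_1+V_2+\Lambda\chi_1\varpi N\big).
\end{equation}

With $\tilde\alpha=-d\log\varpi/d\tilde t\in[0,2]$, \eqref{angles} gives
\begin{align}
\tD(\varpi N)&=\varpi\big[\gamma+2-\tilde\alpha-\rho+\big(a+\tfrac{\tilde\alpha-1}2\big)(\omega-\tilde q)\big]\notag\\
&\ge\varpi\big(\gamma+\tfrac12X_--2X_+\big)\ge c\,\varpi(1+|X|)-CX_+^3 .\label{first}
\end{align}
From \eqref{key}, $a\tilde q^2\le|X|$ and Young's inequality,
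\begin{equation}\label{V2}
\tD V_2\ge c|\tilde G|^2\mathbf 1_{\{t\le-2\}}-C(1+|X|)\mathbf 1_{\{t\le-1\}} .
\end{equation}
On $\{-3\le t\le-2\}$ we have $z_0\ge c$, so $|H|\le|DT|+|G|\le C\sqrt\cG$ and $|Z\cdot T|\le C(1+\sqrt\cG)$. The derivative of $\chi(t+3)^2$ therefore costs a small multiple of $\chi(t+3)^2\cG$, plus a constant.

This constant, the negative term of \eqref{V2} and the last term in Lemma \ref{Z} are all at most $C\varpi(1+|X|)\mathbf 1_\Sigma$. We fix $\Lambda=\Lambda(\gamma)$ so large that half of the positive term of \eqref{first} absorbs them.

The derivative of $\chi_1$ produces two errors, both supported in $\{t\ge-1\}$.
\begin{itemize}
\item The first is supported where $\frac12\le q\sqrt\tau\le1$ and $t\le t_2+1$. There $\varpi\le Chq^2$, so the error is at most $Chq(|H|+q)$. By \eqref{q3} we have $X_-\ge cm^{1/8}$, so Lemma \ref{Z} absorbs it for large $m$.
\item The second is supported where $t_2\le t\le t_2+1$ and $q\sqrt\tau\ge\frac12$. It is at most $C\varpi\le Cm^{-1/4}q^2$. It is absorbed too, since $h\ge cm^{-\alpha_1/4}$ there and $\alpha_1<1$.
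\end{itemize}

The only errors left are of the form $CX_+^3$. By Lemma \ref{cubic},
\[
m^{7/2}\,\tD V_1\ge c\sqrt m\,X_+^3-Cm^{-1/2}|\tilde G|^2\mathbf 1_{\{\tilde q>0\}},
\]
and the first term absorbs them. The second term is absorbed by \eqref{V2} where $t\le-2$, and by $c\,\cG+q^4$ where $t\ge-2$. We conclude that $\dv W\ge c\,\tilde w$ for $t\le-1$, and $\dv W\ge c\,whq^2$ for $t\ge-1$.
\end{proof}

\section{The Obata theorem and the sharp Sobolev inequality}

In this section $m\ge m_0(\gamma)$ is fixed, and constants may depend on $m$, $\M$ and $u$. The nonlinear equation enters through the following lemma.

\begin{lemma}\label{flux}
If $u$ is a smooth solution of \eqref{eq}, then $q\equiv0$.
\end{lemma}

\begin{proof}
By Theorem \ref{div}, it suffices to show that the flux of $W$ tends to zero at both ends of $\B$. As $r\to0$, Lemma \ref{ext} gives $|W|=O(1/r)$, while the level sets have area $O(r^{2m-1})$.

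Near $\rho=0$, let $\mathcal A$ be the algebra of smooth functions of $\rho$, $\rho^\gamma$ and the point of $\M$. Put $f=\psi-t$. By \eqref{F0},
\[
c_1e^{af}\Phi_1(\rho e^f)+c_2\rho^\gamma e^{bf}\Phi_2(\rho e^f)=c_1F_1+c_2\rho^\gamma F_2 .
\]
Regard $\rho$ and $\rho^\gamma$ as independent variables. Since $P_\gamma u=u^{b/a}$, the function $\frac1a\log u$ solves this equation at $\rho=0$ for \emph{every} value of $\rho^\gamma$. The implicit function theorem gives
\[
f\in\tfrac1a\log u+\rho\mathcal A .
\]
We have $\eta=\partial f$ and $\langle\partial\varphi,N\rangle=\rho\,\mathcal E\varphi$. Moreover, $\langle\partial\varphi,\partial\varphi'\rangle$ is $\rho^2s^{-1}\mathcal E\varphi\,\overline{\mathcal E\varphi'}$ plus $\rho/s$ times a smooth pairing of horizontal derivatives. It follows that $q$, $z$ and $\langle\eta,N\rangle$ lie in $\rho\mathcal A$, and that $\langle\partial\varphi,\eta\rangle=O(\rho)$ for $\varphi\in\mathcal A$. Also $\tau\im z=-\frac12e^{-f}\xi f$ has a bounded $s$-derivative. We apply these facts to
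\begin{gather*}
2\tau H=\partial(\tau q),\qquad\tau A=-\partial(\tau z),\qquad\phi B=-\partial(\phi\bar z),\\
A-B=z\eta-2i\rho\,\partial(\phi\im z).
\end{gather*}
We find that $K=O(\rho)$, and that
\[
\langle DN,\eta\rangle,\quad\langle EN,\eta\rangle,\quad\im\langle DN,N\rangle,\quad(A-B)\cdot N\qquad\text{are all }O(\rho^2).
\]
Now $zN-\bar zT=\bar z\eta+2i(\im z)N$, the map $S$ is symmetric, and $\langle EN,N\rangle$ is real. Hence $V_0\cdot N=O(\rho^3)$. Since $h=O(\rho^{\alpha_2})$, we get $Z\cdot N=O(\rho^{2+\alpha_2})$.

By \eqref{F0}, $1-\lambda$ is comparable to $\rho^\gamma$, whereas $q=O(\rho)$. So $\tilde q<0$ and $W=wZ$ near the boundary. We have $w=O(\rho^{2a-2})$, and the level sets of $\rho$ have area $O(\rho^{-m})$. The flux is therefore $O(\rho^{\alpha_2-\gamma})$, which tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Rigidity.} Let $u$ solve \eqref{eq}. Integration gives $\int u\,d\mu=\int u^pd\mu$. By Lemma \ref{flux}, $|T|^2=1-e^{-t}$.

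If $\M$ is not the standard sphere, then $T\to0$ as $r\to0$, by Lemma \ref{ext}. Hence $t\to0$ and $\int u\,d\mu=F_0(0)=1$. The equality case of Jensen's inequality gives $u\equiv1$.

If $\M$ is the sphere, $F$ attains its maximum at a point $\zeta_0$ of the unit ball. There $T=0$, so $F(\zeta_0)=1$. Let $\varphi$ be the involutive automorphism exchanging $0$ and $\zeta_0$. It satisfies
\[
\rho\circ\varphi=\jmath\,\rho,\qquad\jmath=\frac{1-|\zeta_0|^2}{|1-\zeta\cdot\bar\zeta_0|^2}.
\]
The two boundary coefficients of $F\circ\varphi$ are thus $\hat u=\jmath^a\,u\circ\varphi$ and $\hat u^p$. The spherical mean of $F\circ\varphi$ is a regular radial solution with value $1$ at the origin, so it equals $F_0(\psi)$. Hence $\int\hat u\,d\mu=\int\hat u^pd\mu=1$. This gives $\hat u\equiv1$, that is, $u=\jmath^a$.

\medskip

\emph{The inequality.} On the sphere, \eqref{sob} is the theorem of Frank-Lieb \cite{FL}. Assume that $\M$ is not the sphere. By \eqref{U} and Lemma \ref{ext}, $\mathcal P(u)=\int uP_\gamma u\,d\mu$ is the minimum, among functions $U$ with boundary value $u$, of
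\[
\frac{c_1}{\gamma|c_2|}\int_0^1\!\!\int_\M\Big(s\rho\,|\partial_sU|^2+\frac{|\nabla_{\mathcal H}U|^2+\rho|\xi U|^2}{4s}+a^2U^2\Big)\frac{s^{m-1}}{\rho^\gamma}\,d\mu\,ds .
\]
By Darboux's theorem, each point of $\M$ has a neighborhood that maps into the sphere, preserving the contact form and changing the horizontal metric by a factor as close to $1$ as we wish. By Bishop's theorem, the volume of $\M$ is at most that of the sphere. Take a subordinate partition of unity $\sum\varphi_i^2=1$, and apply the inequality of the sphere to each $\varphi_iu$, with the competitor $\varphi_iU$. Since $\|U(s,\cdot)\|_2\le\|u\|_2$, we obtain for every $\epsilon>0$
\begin{equation}\label{aubin}
\|u\|_{p+1}^2\le(1+\epsilon)\mathcal P(u)+C_\epsilon\|u\|_2^2 .
\end{equation}

Suppose that $\mathcal S=\inf\mathcal P(u)/\|u\|_{p+1}^2<1$. The form domain embeds compactly in $L^2$. So \eqref{aubin} and the Brezis-Lieb lemma \cite{BL} show that the infimum is attained. The energy above does not change when $U$ is replaced by $|U|$, so there is a minimizer $u\ge0$. After scaling, it solves $P_\gamma u=u^p$ weakly.

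This minimizer is smooth and positive, for the following reasons.
\begin{itemize}
\item Testing with truncated powers of its extension $U$ and using \eqref{aubin}, the Brezis-Kato and Moser iterations \cite{BrK} show that $u$ is bounded.
\item The extension is positive on $\{s=\frac12\}$. The function ${}_2F_1(a,a;1-\gamma;\rho)\ge1$ solves \eqref{U} and has zero conormal derivative at $\rho=0$. Comparison with a small multiple of it on $\{s\ge\frac12\}$ gives $\inf u>0$.
\item The eigenvalues of $P_\gamma$ are at least $c(1+\nu)^\gamma$. So $u\in H^k(\M)$ implies $u^p\in H^k(\M)$ and then $u\in H^{k+\gamma}(\M)$, for every real $k\ge0$.
\end{itemize}
By the rigidity statement, $u\equiv1$. Then $\mathcal S=1$, a contradiction.
\end{proof}

\end{document}
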